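\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\Ei}{{\cal E}_{\rm irr}}
\newcommand{\Hu}{{\cal H}}
\newcommand{\NH}{{\cal N}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf IRREVERSIBLE DECOHERENCE OF THE\\[2mm] INFLATIONARY UNIVERSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm
\small
\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
We determine how much of the decoherence between inflationary universes
with different Hubble parameters cannot be undone by later evolution.
This quantity needs no regularisation and is independent of the
parametrisation of fields. For gravitons we prove a lower bound that holds
for all continuations obeying the null energy condition, and we find the
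exact minimum when one branch stays De~Sitter. For general matter we obtain
the minimum to second order in the difference of the Hubble parameters, in
closed form for scalar and Dirac fields. The known decoherence by a heavy
field, which grows as $m^3$, turns out to be almost entirely reversible:
what remains is proportional to $m^8e^{-2\pi m/H}$. Gravitons alone suffice
to make the Hubble parameter classical.
\end{quote}
\normalsize
\end{titlepage}

Inflation explains the structure of the Universe in terms of small quantum
fluctuations on a classical, rapidly expanding spacetime. The classical
spacetime itself needs an explanation. The no-boundary and tunneling wave
functions \cite{HH} are superpositions of De~Sitter branches with different
values of the Hubble parameter $H$. Barvinsky, Kamenshchik and Kiefer
\cite{origin} described in two steps how a classical ensemble can emerge
from such a state. Loop effects produce a peak in the distribution of $H$,
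and entanglement with the inhomogeneous modes of quantum fields \cite{ZK}
removes the interference between the branches. The present paper is about
the second step.

How secure is this step? The decoherence factor $D$ is usually taken to be
the overlap of the field states on two branches at a given time. The
corresponding sum over modes is ultraviolet-divergent \cite{PS} and changes
under a redefinition of the fields \cite{LL}. In \cite{origin,BKKM} a
parametrisation was selected with the help of the principle that there
should be no decoherence without particle creation. For a heavy scalar field
of mass $m$, and branches with nearby scale factors $a_1$ and $a_2$, the
result was
\be |D|\approx\exp\left(-\frac{\pi m^3a}{128}(a_1-a_2)^2\right)\ .
\label{old} \ee
The same prescription is used in the review \cite{BK20}. Other work
\cite{CM}, some of it very recent \cite{recent}, treats the overlap of an
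expanding with a contracting branch.

Equation (\ref{old}) leaves two difficulties. It compares states that live
on different geometries, so its value depends on how their Hilbert spaces
are identified. It also survives for $H\to0$, when no particles are created,
and it makes the heaviest field in the theory the most important one. This
suggests what Unruh has called {\em false} decoherence \cite{Unruh}, a loss
of overlap that disappears when the branches are slowly brought together
again. Related questions have been studied for the primordial fluctuations
\cite{false}.

We shall therefore ask: How much of the decoherence between two inflationary
branches can {\em never} be undone? And which fields are responsible for it?
The idea of minimising decoherence over all later protocols is due to
Danielson, Kudler-Flam, Satishchandran and Wald \cite{DKSW}, who applied it
to a body held in a superposition near a Killing horizon. Here the expansion
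of the Universe is itself the variable in superposition. Our answers are the
bound (\ref{bound}) and the exact minimum (\ref{exact}) for gravitons, and
the formula (\ref{main}) for general matter. As far as we know, no such
results have been available in quantum cosmology.

Consider two Friedmann universes,
$ds^2=a_j^2(\eta)(-d\eta^2+d\Sigma_K^2)$, $j=1,2$. The spatial section is
either the unit three-sphere ($K=1$, volume $V=2\pi^2$) or a flat space of
large comoving volume $V$ ($K=0$, with mode sums replaced by integrals).
Primes and dots denote derivatives with respect to conformal and cosmic
time, $\Hu=\dot a/a$, and $\hbar=c=1$. Until it has expanded to a given size
$a_0$, universe $j$ is De~Sitter space with Hubble parameter $H_j$, where
$H_2>H_1$. Its fields are in the Bunch-Davies state, as the no-boundary
condition requires \cite{HaHa}. Afterwards the two universes may evolve in
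any smooth way, provided that they coincide from some time on. We call such
a pair of histories a {\em reunion}. We assume that the common future
reaches $a=\infty$ at a finite conformal time, which is taken to be $\eta=0$
in both histories.

After the reunion, the two field states $\chi_1$ and $\chi_2$ belong to the
same Hilbert space and evolve with the same Hamiltonian. The exponent
\be \E=-\ln|\langle\chi_2|\chi_1\rangle| \ee
is then constant in time; $e^{-\E}$ is the modulus of the influence
functional of the two histories \cite{FV}. Any redefinition of the fields
that depends on the current state of the background acts on both states by
the same unitary operator, and leaves $\E$ unchanged. No ultraviolet
regularisation is needed, since the histories are smooth and short modes
follow them adiabatically. The infimum of $\E$ over reunions measures the
decoherence that has become irreversible by the time $a=a_0$.

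For a linear bosonic field, each real mode is an oscillator in a Gaussian
state proportional to $\exp(-\Omega_jX^2/2)$. Here
$\Omega_j=-i(u_j^*)'/u_j^*$, and $u_j$ is the mode function with wave number
$k$, normalised such that $\re\Omega_j=k/|u_j|^2$. Gaussian integration
shows that the mode contributes $\frac12\ln|\alpha|$ to $\E$, where
\be |\alpha|^2=\frac{|\Omega_1+\Omega_2^*|^2}{4\,\re\Omega_1\,\re\Omega_2}
=1+|\beta|^2\ ,\qquad |\beta|=\frac{|u_1u_2'-u_1'u_2|}{2k}\ . \label{ab} \ee
Omitting the imaginary part of $\Omega_1+\Omega_2^*$ and using
$-\ln(1-t^2)\geq t^2$, one gets
\be \ln|\alpha|\geq\frac12
\left(\frac{|u_2|^2-|u_1|^2}{|u_2|^2+|u_1|^2}\right)^2\ . \label{amp} \ee

We begin with gravitons, which are present in every model. Their modes obey
$(a^2f')'+(k^2-K)a^2f=0$. On the three-sphere, $k=3,4,\ldots$ with
degeneracy $2(k^2-4)$. Hence
\be \E=\sum_{k\geq3}(k^2-4)\ln|\alpha_k|\quad(K=1)\ ,\qquad
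\E=\frac{V}{2\pi^2}\int_0^\infty dk\,k^2\ln|\alpha_k|\quad(K=0)\ .
\label{sum} \ee
It is convenient to use the dual variable $w=af'/\sqrt{k^2-K}$ \cite{dual}.
The pair $(w,w')$ is related to $(f,a^2f')$ by a canonical transformation
that depends only on $a$ and $a'$, so (\ref{ab}) may be evaluated with
$u=w$. With $y=1/a$, the mode equation becomes
\be w''+(k^2-W)w=0\ ,\qquad W=\frac{y''}{y}+K=K-a^2\dot\Hu\ . \label{w} \ee
By Einstein's equations, $W=4\pi Ga^2(\rho+p)$, so the null energy condition
reads $W\geq0$. In a De~Sitter phase $W$ vanishes, and the Bunch-Davies mode
is $w=e^{-ik\eta}$.

Our first result is the following. {\em Let both histories of a reunion
satisfy $W_j\geq0$, with $W_j$ integrable up to $\eta=0$, and let neither
of them reach $a_0$ before $\eta=-L$. Then the gravitons give}
\be \E\geq c_K\,\frac{3V}{64\pi L^3}
\left(\frac{H_2^2-H_1^2}{H_2^2+H_1^2}\right)^2\ , \label{bound} \ee
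{\em where $c_0=1$, and $c_1=(1-64L^2/\pi^2)\cos^4L$ for $L<\pi/8$.}
No slow-roll, adiabatic or small-difference approximation is involved.

To prove this, let $w_j(k,\eta)$ be the solution of (\ref{w}) that equals
$e^{-ik\eta}$ in the initial phase, for any real $k$. Since $W_j$ is
integrable, it extends to $\eta=0$, where we evaluate (\ref{amp}). At this
point $y=0$ and $y'=-H_f$, where $H_f>0$ is the common final Hubble
parameter. Define
\[ F_j(k)=H_f^2\,|w_j(k,0)|^2\ . \]
These functions have two properties. The first is that they remember the
initial Hubble parameters. For $k=K$, the function $y$ also solves
(\ref{w}), so its Wronskian with $w_j$ is constant. The modulus of this
Wronskian is $(y'^2+Ky^2)^{1/2}=H_j$ in the initial phase, and
$H_f|w_j(K,0)|$ at the end. Therefore
\be F_j(K)=H_j^2\ . \label{memory} \ee

The second property is that they cannot vary quickly with $k$. The function
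$n_j=e^{ik\eta}w_j$ obeys the Volterra equation
\[ n_j(k,\eta)=1+\frac12\int_{-L}^{\eta}d\bar\eta\,W_j(\bar\eta)\,
n_j(k,\bar\eta)\int_0^{2(\eta-\bar\eta)}d\tau\,e^{ik\tau}\ . \]
Because $W_j\geq0$, every term of the convergent iteration series for
$n_j(k,0)$ is the Fourier transform of a positive measure on $[0,2L]$.
The same then holds for the sum, $w_j(k,0)=\int e^{ik\tau}d\varrho_j(\tau)$.
It follows that $F_j(k)\leq F_j(0)$. For $K=1$ we also have
\[ |w_j(1,0)|\geq\int\cos(\tau-L)\,d\varrho_j\geq w_j(0,0)\cos L\ . \]
In both cases, then, $F_j(k)\leq H_j^2/\cos^2(KL)$. With $F=F_2-F_1$, the
inequality (\ref{amp}) becomes
\be \ln|\alpha_k|\geq\frac{\cos^4(KL)}{2(H_1^2+H_2^2)^2}\,F(k)^2\ .
\label{aF} \ee

Now $F$ is the Fourier transform of a real, even measure supported in
$[-2L,2L]$. If $\E$ is infinite there is nothing to prove. Otherwise
(\ref{sum}) and (\ref{aF}) show that this measure has a density $b(\tau)$
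with square-integrable derivative $b_\tau$, and that $b(\pm2L)=0$. For $K=1$
we regard $b$ here as a function on the circle $|\tau|\leq\pi$. Integration
by parts gives $F(0)=-\int\tau\,b_\tau\,d\tau$ and
$F(1)=-\int\sin\tau\,b_\tau\,d\tau$. By (\ref{memory}) and the Schwarz
inequality,
\be (H_2^2-H_1^2)^2=F(K)^2\leq\frac{16L^3}{3}\int b_\tau^2\,d\tau\ .
\label{schwarz} \ee
For $K=0$, Parseval's identity gives
$\int_0^\infty k^2F^2dk=\pi\int b_\tau^2\,d\tau$. For $K=1$ it gives
\begin{align*}
\sum_{k\geq3}(k^2-4)F(k)^2
&=\pi\int(b_\tau^2-4b^2)\,d\tau+2F(0)^2+3F(1)^2\\
&\geq\pi\left(1-\frac{64L^2}{\pi^2}\right)\int b_\tau^2\,d\tau\ ,
\end{align*}
where we have used Wirtinger's inequality on an interval of length $4L$.
Combining these relations with (\ref{sum}), (\ref{aF}) and (\ref{schwarz})
proves (\ref{bound}).

How good is this bound? An important case can be solved exactly. {\em Let
$K=0$, and let the first branch remain De~Sitter space while the second
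joins it without violating the null energy condition. Then, for arbitrary
$H_2>H_1$,}
\be \inf\E=\frac{Va_0^3}{24\pi}\left(H_2^{3/2}-H_1^{3/2}\right)^2\ .
\label{exact} \ee

In this case $W_1=0$, so $1/|\alpha_k|$ is the modulus of the transmission
amplitude of the smooth, compactly supported potential $W_2$. There are no
bound states, since $W_2\geq0$. For such potentials the trace identity of
Zakharov and Faddeev \cite{ZF} states that
\[ \int_0^\infty dk\,k^2\ln|\alpha_k|=\frac{\pi}{16}\int d\eta\,W_2^2\ . \]
Its use for graviton production is not new: Ageeva and Stepanov \cite{AS}
have obtained exact vacuum-persistence formulae from such identities,
extending the perturbative result of \cite{ZS}. In our problem it yields
\[ \E=\frac{V}{32\pi}\int dt\,a^3\dot\Hu_2^2
=\frac{V}{72\pi}\int_{a_0}^\infty da\,a^4
\left(\frac{d\Hu_2^{3/2}}{da}\right)^2\ . \]
By the Schwarz inequality, the last integral is at least
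$3a_0^3(H_2^{3/2}-H_1^{3/2})^2$. Equality holds for
\[ \Hu_2^{3/2}=H_1^{3/2}+\left(H_2^{3/2}-H_1^{3/2}\right)(a_0/a)^3\ . \]
This profile is decreasing. Smoothing it near $a_0$ and cutting it off at
large $a$ gives admissible reunions whose exponents tend to (\ref{exact}),
which completes the proof.

For these reunions $L=1/(a_0H_1)$. Write $H_1=H$ and
$H_2=H(1+\varepsilon)$, and let $\NH=Va_0^3H^3$ be the number of Hubble
volumes. For small $\varepsilon$, the minimum (\ref{exact}) is
$3\NH\varepsilon^2/(32\pi)$, while the bound (\ref{bound}) is
$3\NH\varepsilon^2/(64\pi)$. The constant in the general bound can thus be
improved by at most a factor of two.

What about other fields? From now on we take $K=0$ and work to second order
in $\varepsilon$, the order to which (\ref{old}) also refers. Masses and
couplings are the same on both branches. Let $N=\ln(a/a_0)$, and write
\[ \Hu_1=H\ ,\qquad \Hu_2=H\,[1+\varepsilon h(N)]\ . \]
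Here $h$ is any smooth real function that equals $1$ for $N\leq0$ and
vanishes for large $N$. No energy condition is imposed. If both branches are
perturbed, only the difference of their Hubble parameters enters at this
order, so that case is included. We denote by $\E^{(2)}$ the term of order
$\varepsilon^2$ in $\E$; for linear fields, the expansion is made mode by
mode. The irreversible part is $\Ei=\inf_h\E^{(2)}$.

From $\eta=-\int_a^\infty da/(a^2\Hu)$ one finds that, at fixed $\eta$,
\[ \ln\frac{a_2}{a_1}=\varepsilon\sigma+O(\varepsilon^2)\ ,\qquad
\sigma(N)=-e^N\int_N^\infty d\bar N\,e^{-\bar N}h(\bar N)\ . \]
Since $(\partial_N-1)\sigma=h$, the Laplace transform of $\sigma$ is, for
$\re p>0$,
\be \tilde\sigma(p)=\int dN\,e^{pN}\sigma=-\frac{g(p)}{p(p+1)}\ ,\qquad
g(p)=\int dN\,e^{pN}q(N)\ , \label{g} \ee
where $q=-dh/dN$. The admissible $q$ are all the smooth real functions of
compact support in $[0,\infty)$ with $g(0)=1$.

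The perturbation changes the matter action by
$\varepsilon\int d^4x\,a^4\sigma\Theta$, where $\Theta$ is the trace of the
stress tensor. In any theory, free or interacting, $\E^{(2)}$ is one half of
the variance of this operator \cite{FV}. The dilatation symmetry of the
De~Sitter state implies that the relevant connected correlator depends only
on $N-\bar N$:
\be \frac{(a\bar a)^{3/2}}{2}\int d^3x\,
\langle\{\Theta(N,{\bf x}),\Theta(\bar N,{\bf 0})\}\rangle_c
=H^5\int\frac{d\lambda}{2\pi}\,S(\lambda)\,e^{i\lambda(N-\bar N)}\ .
\label{S} \ee
The noise spectrum $S$ is even and non-negative, and
\be \E^{(2)}=\frac{\NH\varepsilon^2}{2}\int\frac{d\lambda}{2\pi}\,
S(\lambda)\,\left|\tilde\sigma(\tfrac32+i\lambda)\right|^2\ .
\label{quad} \ee
We can now state our third result. {\em If $S$ is a function bounded by a
polynomial, then}
\be \Ei=\frac{\NH\varepsilon^2}{96}\,\exp\int d\Pi\,\ln S(\lambda)\ ,\qquad
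d\Pi=\frac{3}{2\pi}\,\frac{d\lambda}{\lambda^2+9/4}\ . \label{main} \ee
The irreversible decoherence is thus a geometric mean of the noise spectrum.
It is finite for any power-law growth of $S$, and it vanishes precisely when
the integral is $-\infty$. This happens, in particular, for conformal
theories, where $S=0$.

The minimisation is a prediction problem of the type solved by Szeg\H o,
Kolmogorov and Krein \cite{DM}. We give the argument in the form needed
here. The probability measure $d\Pi$ is the Poisson measure of a half-plane
for a point at distance $3/2$ from its boundary. If a function $\Phi$ is
analytic and free of zeros for $\re s\geq s_0$, and behaves like a power at
infinity, we therefore have
\be \int d\Pi\,\ln|\Phi(s_0+i\lambda)|=\ln|\Phi(s_0+\tfrac32)|\ .
\label{poisson} \ee
In particular,
\be \int d\Pi\,\ln|\lambda^2+\kappa^2|=2\ln|\tfrac32+\kappa|
\label{log} \ee
for $\kappa\geq0$, and by continuity also for imaginary $\kappa$. Inserting
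(\ref{g}) into (\ref{quad}) gives
\[ \E^{(2)}=\frac{\NH\varepsilon^2}{6}\int d\Pi\,B(\lambda)\,
|g(\tfrac32+i\lambda)|^2\ ,\qquad B=\frac{S}{\lambda^2+25/4}\ . \]
By (\ref{log}), the geometric mean of $\lambda^2+25/4$ is $16$. It remains
to show that
\be \inf_g\int d\Pi\,B|g|^2=\exp\int d\Pi\,\ln B\ . \label{szego} \ee

The function $g$ is analytic and bounded for $\re p\leq3/2$. This is where
it enters that the past cannot be changed. Since $\ln|g|$ is subharmonic,
$\int d\Pi\ln|g|\geq\ln|g(0)|=0$. Jensen's inequality now gives
\[ \int d\Pi\,B|g|^2\geq\exp\int d\Pi\,\ln(B|g|^2)
\geq\exp\int d\Pi\,\ln B\ . \]

For the converse, choose an integer $r\geq1$ such that $B/(1+\lambda^2)^r$
is bounded, and put $B_\delta=B+\delta(1+\lambda^2)^r$ with $\delta>0$. The
function $\ln(B_\delta/|4-p|^{2r})$ is bounded on the line
$p=\frac32+i\lambda$. Its Poisson integral and the conjugate harmonic
function define an analytic function $A(p)$ on $\re p<3/2$ with the
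following properties: it is real on the real axis, $|A|^2=B_\delta$ on the
line, $|A|/|4-p|^r$ lies between two positive constants, and
$A(0)^2=\exp\int d\Pi\ln B_\delta$. By the Paley-Wiener theorem,
$g_*=A(0)/A(p)$ is the transform of a real function $q_*$ supported in
$[0,\infty)$. It satisfies $g_*(0)=1$ and
$\int d\Pi\,B_\delta|g_*|^2=A(0)^2$.

The norm $(\int d\Pi\,B_\delta|g|^2)^{1/2}$ is equivalent to the Sobolev
norm of order $r-1$ of $e^{3N/2}q$. In this norm $q_*$ can be approximated
by smooth functions of compact support in $(0,\infty)$, by translating,
mollifying and cutting off. The value $g(0)=\int q\,dN$ is continuous in the
same norm, so the approximants can be normalised to $g(0)=1$. The infimum in
(\ref{szego}) is therefore at most $\exp\int d\Pi\ln B_\delta$. Monotone
convergence for $\delta\to0$ proves (\ref{szego}), and with it (\ref{main}).

For free fields the geometric mean can be evaluated in closed form. Put
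$M=m/H$. For a real scalar field with curvature coupling $\xi$ and
$M^2+12\xi>0$, let $\nu=(9/4-M^2-12\xi)^{1/2}$. We shall find
\be \Ei=\frac{\NH\varepsilon^2}{3072\pi}
\left[Q\,R\,\Gamma(\tfrac32+\nu)\,\Gamma(\tfrac32-\nu)\right]^2\ .
\label{scalar} \ee
Here $R=1$ for $\re\nu\leq3/4$ and $R=(3-2\nu)/(2\nu)$ otherwise, while
\[ Q=|1-6\xi|\,\left|\frac32+\sqrt{\frac94+\frac{2M^2}{1-6\xi}}\right|^2\ ,
\]
with $Q=2M^2$ for $\xi=1/6$. For a Dirac field the result is
\be \Ei=\frac{\NH\varepsilon^2}{192\pi}\,M^2\,|\Gamma(2+iM)|^4\ .
\label{dirac} \ee

Both formulae follow from a Mellin transformation of the mode functions. Let
$x=-\eta=e^{-N}/(a_0H)$ and $v_\nu(z)=(-2iz/\pi)^{1/2}K_\nu(-iz)$, which
behaves like $e^{iz}$ for large $z$. Formula 6.576.4 of \cite{GR}, together
with the duplication formula, gives
\begin{gather}
\int_0^\infty dz\,z^{s-1}v_{\nu_1}(iz)\,v_{\nu_2}(iz)
=2^{-s}\,\Gamma(s)\,\Phi_{\nu_1\nu_2}(s)\ ,\label{mellin}\\
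\Phi_{\nu_1\nu_2}(s)=
\frac{\prod_{\pm,\pm}\Gamma\left(\frac{1+s\pm\nu_1\pm\nu_2}{2}\right)}
{\Gamma(\frac s2)\,\Gamma(\frac{1+s}{2})^2\,\Gamma(1+\frac s2)}\ ,\nonumber
\end{gather}
for $\re s>|\re\nu_1|+|\re\nu_2|-1$. By Stirling's formula,
$\Phi_{\nu_1\nu_2}\to1$ for large $s$ in the right half-plane.

The rescaled scalar field $v=af$ obeys $v''+(k^2+U)v=0$, where
$U=m^2a^2+(6\xi-1)a''/a$. Its Bunch-Davies mode is $v_\nu(kx)$. To first
order, $U_2-U_1=\varepsilon Y$ with
\[ Y=x^{-2}\left[2M^2+(6\xi-1)(\partial_N^2+3\partial_N)\right]\sigma\ . \]
The Wronskian in (\ref{ab}) vanishes in the remote past, and its derivative
is $(U_1-U_2)u_1u_2$. Hence
\[ \E^{(2)}=\frac{V\varepsilon^2}{32\pi^2}\int_0^\infty dk\,|I(k)|^2\ ,
\qquad I(k)=\int_0^\infty dx\,Y(x)\,v_\nu(kx)^2\ . \]
The function $Y$ is smooth, vanishes near $x=0$, and is a combination of
$x^{-2}$ and $x^{-3}$ for large $x$. Thus $I(k)$ is analytic in the first
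quadrant, and integration by parts shows that it decreases there faster than
any power. We may rotate the $k$-integral to the imaginary axis and use
(\ref{mellin}). For $\re s>\max(0,2\,\re\nu-1)$ this yields
\be \int_0^\infty dk\,k^{s-1}I(k)=e^{i\pi s/2}\,2^{-s}\,\Gamma(s)\,
\Phi_{\nu\nu}(s)\,(a_0H)^{p}P(p)\,\tilde\sigma(p)\ , \label{MI} \ee
where $p=s+1$ and $P(p)=2M^2+(1-6\xi)\,p\,(3-p)$.

Suppose first that $\re\nu<3/4$, and apply Parseval's identity on the line
$s=\frac12+i\lambda$. The first factor in (\ref{MI}) contributes
$e^{-\pi\lambda}$. All other factors have a modulus that is even in
$\lambda$, so $e^{-\pi\lambda}$ may be replaced by
$\cosh\pi\lambda=\pi/|\Gamma(\frac12+i\lambda)|^2$. The result has the form
(\ref{quad}), with
\be S(\lambda)=\frac{1}{32\pi}
\left[2M^2+(1-6\xi)(\lambda^2+\tfrac94)\right]^2
\left|\Phi_{\nu\nu}(\tfrac12+i\lambda)\right|^2\ . \label{Ss} \ee
By (\ref{log}), the geometric mean of the modulus of the square bracket is
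$Q$. By (\ref{poisson}), that of $|\Phi_{\nu\nu}|$ is
$\Phi_{\nu\nu}(2)=\Gamma(\frac32+\nu)\Gamma(\frac32-\nu)$. This proves
(\ref{scalar}) for $\re\nu<3/4$.

For $3/4\leq\nu\leq3/2$ there is an infrared subtlety. The function $I(k)$
is bounded apart from a term proportional to
$k^{1-2\nu}P(2\nu)\tilde\sigma(2\nu)$, which makes $\E^{(2)}$ infinite
unless its coefficient vanishes. If it vanishes, (\ref{MI}) continues
analytically to $\re s>0$, and (\ref{Ss}) holds again. When $P(2\nu)\neq0$
we must therefore require $g(2\nu)=0$. This is equivalent to
$g=(1-p/2\nu)\,g_1$ with an admissible $g_1$, namely the one belonging to
$q_1(N)=2\nu\int_0^Nd\bar N\,e^{-2\nu(N-\bar N)}q(\bar N)$. We apply
(\ref{szego}) to $g_1$ with the weight $B\,|1-p/2\nu|^2$, which is
polynomially bounded even for $\nu=3/4$. By (\ref{log}) the additional
factor has geometric mean one, so (\ref{main}) remains valid. Finally,
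$\Phi_{\nu\nu}$ now has a pole at $s_1=2\nu-1$. Before using (\ref{poisson})
we remove it with the factor $(s-s_1)/(s-1+s_1)$, which has modulus one on
the line and equals $R$ at $s=2$. This completes the derivation of
(\ref{scalar}).

The same calculation covers $M=\xi=0$, which describes one polarisation of
the graviton. Here $\Phi_{\nu\nu}=(s+2)/(s-2)$, and the two polarisations
together have
\be S_{\rm grav}=\frac{(\lambda^2+9/4)(\lambda^2+25/4)}{16\pi}\ ,\qquad
\Ei=\frac{3\NH\varepsilon^2}{32\pi}\ . \label{Sg} \ee
This agrees with (\ref{exact}), which was derived by a different method.

For the Dirac field, rescaled by $a^{3/2}$, each momentum and helicity
defines a two-level system $i\psi'=(ma\,\tau_3+k\,\tau_1)\psi$, where the
$\tau_i$ are Pauli matrices. It contributes $-\frac12\ln(1-|\beta|^2)$ to
$\E$, where $\beta$ is the amplitude of the solution on one branch along the
orthogonal solution on the other. In De~Sitter space the two components obey
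$\psi_\pm''+[k^2+(M^2\pm iM)/x^2]\psi_\pm=0$. The Bunch-Davies solution is
therefore $\psi_\pm=v_{\nu_\pm}(kx)/\sqrt2$ with $\nu_\pm=\frac12\mp iM$,
and the orthogonal solution is $(-\psi_-^*,\psi_+^*)$. First-order
perturbation theory gives, up to a phase,
\[ \beta=\varepsilon M\int_0^\infty\frac{dx}{x}\,\sigma\,
v_{\nu_+}(kx)\,v_{\nu_-}(kx)\ ,\qquad
\E^{(2)}=\frac{V}{2\pi^2}\int_0^\infty dk\,k^2|\beta|^2\ . \]
As before, $\beta$ decreases rapidly for large $k$, and it grows at most
logarithmically for $k\to0$. Its Mellin transform is
$\varepsilon Me^{i\pi s/2}2^{-s}\Gamma(s)\Phi_{\nu_+\nu_-}(s)
(a_0H)^s\tilde\sigma(s)$. Parseval's identity on $\re s=3/2$ now leads to
\begin{gather*}
S(\lambda)=\frac{M^2}{8\pi}\,(\lambda^2+\tfrac14)
\left|\Phi_{\nu_+\nu_-}(\tfrac32+i\lambda)\right|^2\ ,\\
\Phi_{\nu_+\nu_-}(s)=
\frac{\Gamma(\frac{1+s}{2}+iM)\,\Gamma(\frac{1+s}{2}-iM)}
{\Gamma(\frac{1+s}{2})^2}\ .
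\end{gather*}
The geometric mean of $\lambda^2+\frac14$ is $4$, and that of
$|\Phi_{\nu_+\nu_-}|$ is $|\Gamma(2+iM)|^2$. This proves (\ref{dirac}).
Unlike in \cite{BKKM}, no Bogoliubov transformation of the fermionic
variables had to be chosen.

Equation (\ref{main}) applies equally to interacting matter. As an example,
perturb a conformal theory by a scalar primary operator ${\cal O}$ of
dimension $3/2<\Delta<4$. We absorb the coupling into ${\cal O}$ and write
its flat-space correlator as $C/|x|^{2\Delta}$. To leading order in the
coupling, $\Theta$ equals $(4-\Delta){\cal O}$ up to a sign, and ${\cal O}$
is $a^{-\Delta}$ times the flat-space operator. The spatial integral of the
flat correlator is
\[ C_\Delta\int_0^\infty d\omega\,\omega^{2\Delta-4}
e^{-i\omega(\eta-\bar\eta)}\ ,\qquad
C_\Delta=\frac{2^{4-2\Delta}\pi^2C}{\Gamma(\Delta)\Gamma(\Delta-1)}\ . \]
We repeat the Mellin transformation with $e^{i\omega x}$ in place of
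$v_\nu(kx)^2$, on the line $\re s=\Delta-\frac32$. This gives
\[ S=\pi C_\Delta(4-\Delta)^2H^{2\Delta-8}
\left|\frac{\Gamma(\Delta-\frac32+i\lambda)}{\Gamma(\frac12+i\lambda)}
\right|^2\ , \]
and hence, by (\ref{poisson}),
\be \Ei=\NH\varepsilon^2\,\frac{\pi^3}{96}\,2^{4-2\Delta}
(\Delta-1)(4-\Delta)^2\,C\,H^{2\Delta-8}\ . \ee
For $\Delta=2$ and $C=m^4/(32\pi^4)$ this reproduces the small-mass limit of
(\ref{scalar}) at $\xi=1/6$. For $\Delta=3$ and $C=m^2/\pi^4$ it reproduces
that of (\ref{dirac}).

What has become of the law (\ref{old})? For a heavy scalar field put
$\nu=i\mu$, so that $\mu=M+O(1/M)$. Stirling's formula shows that
$|\Phi_{\nu\nu}(\frac12+i\lambda)|^2$ is uniformly bounded for
$|\lambda|\geq\mu$, and is $O(\mu e^{-\pi\mu})$ for $|\lambda|\leq\mu$. At
$\lambda=2\mu z$ it tends to $(1-z^{-2})^{1/2}$ for $|z|>1$ and to zero for
$|z|<1$. Now take $\xi=1/6$ and join the branches {\em suddenly}, with
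$\sigma=-1$ for $N<0$ and $\sigma=0$ for $N>0$. Since $v$ and $v'$ are
continuous across the jump, $\E$ is then the instantaneous overlap in the
conformal parametrisation of \cite{origin,BKKM}. From (\ref{quad}) and
(\ref{Ss}) one finds for large $M$
\be \E^{(2)}\approx\frac{\NH\varepsilon^2M^3}{128\pi}
=\frac{\pi m^3a}{64}(a_1-a_2)^2\ , \label{sudden} \ee
where we have set $V=2\pi^2$ and $|a_1-a_2|=\varepsilon a$. This is the law
(\ref{old}), apart from a factor of two in the coefficient that plays no
role here. That law thus describes an abrupt reunion. The optimal reunion
gives instead, by (\ref{scalar}),
\be \Ei\approx\frac{\pi}{192}\,\NH\varepsilon^2\,M^8e^{-2\pi M}\ ,
\label{heavy} \ee
and a Dirac field gives four times as much. Only the fraction
$\frac23\pi^2M^5e^{-2\pi M}$ of (\ref{sudden}) is irreversible.

The exponential in (\ref{heavy}) is the Boltzmann factor of particle
creation in De~Sitter space. It comes from the part of $S$ below the pair
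threshold $|\lambda|=2m/H$, which exists only because the Universe expands.
Without this part the integral in (\ref{main}) would be $-\infty$. The
connection between decoherence and particle creation, which was imposed as a
principle in \cite{origin}, is here a result.

When several independent fields are present, their spectra add, and one
reunion has to serve for all of them. The total $\Ei$ is therefore at least
the sum of the separate minima. Heavy fields still decouple. By the
estimates above, the ratio of the spectrum of a heavy scalar to
$S_{\rm grav}$ is exponentially small for $|\lambda|\leq\mu$ and bounded on
the remaining set, whose measure $\Pi$ is $O(H/m)$. Such a field changes the
graviton result (\ref{Sg}) only by a factor $1+O(H/m)$.

The limits of these results should be kept in mind. The backgrounds are
prescribed, as in any influence functional, and the gravitons are treated
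linearly. The lower bounds hold whatever dynamics produces the reunion, but
a given inflaton potential need not realise the optimal one. The formulae
for matter are of second order in $\varepsilon$ and assume flat sections.
The bound (\ref{bound}) becomes weaker if a long decelerating era precedes
the reunion, because $L$ is then larger. We have also taken the probability
peak of \cite{origin} as given.

Within these limits we can say when the closed Universe of \cite{origin}
becomes classical. If both branches go on inflating, with
$0\leq W$ and $-\dot\Hu/\Hu^2\leq\epsilon_1<1$, then
\[ L=\max_j\int_{a_0}^\infty\frac{da}{a\,\dot a_j}
\leq\frac{1}{(1-\epsilon_1)\sqrt{a_0^2H_1^2-1}}\ . \]
For slow roll, nearby branches and $a_0H\gg1$, the lower bound (\ref{bound})
is thus approximately $(3\pi/32)(a_0H)^3\varepsilon^2$. In a nonminimally
coupled model, $a$ and $H$ refer here to the Einstein frame. For
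$\varepsilon=10^{-5}$, the relative width quoted for the peak in
\cite{origin}, the bound reaches unity at $a_0H\approx3\times10^3$, about
eight $e$-folds after nucleation. It grows by a factor $e^3$ with each
further $e$-fold. From then on, no such continuation can restore the
interference between the branches. Whatever the particle content of the
theory, the gravitons that have left the horizon have recorded the value of
the Hubble parameter.

\end{document}
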